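\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\lat}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\pt}{\mathsf t}
\newcommand{\pb}{\mathsf b}
\newcommand{\pl}{\mathsf l}
\newcommand{\pr}{\mathsf r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title{The optimal rate of convergence of square tilings\\ to the Riemann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos \& Panagiotis proved that the square tilings of finer and finer grids in a Jordan domain converge to a conformal map onto a rectangle. We determine the rate, with no assumption on the boundary. For a grid of mesh size $\delta$ in any bounded simply connected domain, the error is $O(\delta^{1/2})$ for the modulus, $O(\delta^{1/2})$ for the map away from the four corners, and $O(\delta^{1/4})$ for the map on the whole domain. A single Jordan domain attains all three bounds. The upper bounds hold for arbitrary orthodiagonal maps.
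\end{abstract}

\section{Introduction}

Thurston's proposal to approximate the Riemann map by circle packings was justified by Rodin \& Sullivan \cite{RS}. Georgakopoulos \& Panagiotis \cite{GP} found a counterpart that only requires solving a linear system. Mark four points on the boundary of a Jordan domain $\Omega$, view the part of the square lattice $\delta\cdot\lat$ inside $\Omega$ as an electrical network, and form the square tiling of Brooks et al.\ \cite{BSST}. They showed that the resulting maps $s_\delta$, where $\delta=2^{-n}$, converge in $C^\infty(\Omega)$ to the conformal map onto a rectangle that sends the marked points to the corners. Their argument is by compactness and gives no bound on the error. In this paper we find the optimal bound.

\begin{theorem}\label{informal}
Let $\Omega$ be a bounded simply connected domain with four marked prime ends, and let $f:\Omega\to(0,I)\times(0,1)$ be the conformal map sending them to the corners. Write $\kappa(w)$ for the distance from $w$ to the nearest corner. Let $(S_e)$ be the square tiling of $[0,I_\delta]\times[0,1]$ associated with $\Omega\cap\delta\cdot\lat$. There is a constant $C$ such that the following hold for all small $\delta$.
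\begin{enumerate}[(i)]
\item $|I_\delta-I|\le C\delta^{1/2}$.
\item For every edge $e$, every $z\in e$ and every $p\in S_e$,
\[|p-f(z)|\le \frac{C\,\delta^{1/2}}{\delta^{1/4}+\kappa(f(z))}.\]
\item On each compact $K\subset\Omega$, the discrete partial derivatives of $s_\delta$ of order $k\ge0$ differ from those of $f$ by at most $C_{K,k}\,\delta^{1/2}$.
\end{enumerate}
\end{theorem}

The constant $C$ depends only on $I$ and on the distance from $\partial\Omega$ to the preimage of the centre of the rectangle. Part (ii) holds up to the boundary, and it shows that every square has side $O(\delta^{1/4})$. If we rescale the tiling to width $I$ and map the rectangle conformally to the unit disc, then (i) and (ii) give a Riemann map with uniform error $O(\delta^{1/2})$. The exponents cannot be improved.

\begin{theorem}\label{sharp}
There are a Jordan domain with four marked points, a compact set $K\subset\Omega$ and $c>0$ such that for $\delta=4^{-n}$ and all large $n$,
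\[I_\delta-I\ge c\delta^{1/2},\qquad \max_K|s_\delta-f|\ge c\delta^{1/2},\qquad \max_e\max_{z\in e,\,p\in S_e}|p-f(z)|\ge c\delta^{1/4}.\]
\end{theorem}

One detail of our construction differs from \cite{GP}. We assign a boundary vertex to the arc that its outgoing edge hits \emph{first}, whereas in \cite{GP} any intersection with the top or bottom arc counts. Some such change is necessary, as the rule of \cite{GP} admits no power rate valid for all Jordan domains. We give the sharp bound for that rule too, in Corollary~\ref{literal} and Section~\ref{secsharp}.

The theorem of \cite{GP} has been extended to orthodiagonal maps, that is, quadrangulations whose faces have orthogonal diagonals. For analytic quadrilaterals and mesh size $\eps$, Albin, Lind \& Poggi-Corradini \cite{ALP} proved convergence of the modulus, and an error bound of order $|\log\eps|^{-1/2}$ for the potential. Binder \& Pechersky \cite{BP} obtained locally uniform convergence in every simply connected domain, without a rate. We prove (i) and (ii) for all orthodiagonal maps, with no condition on degrees, angles or relative sizes of faces; the precise statement is Theorem~\ref{main}. For the Dirichlet problem on such maps, Gurel-Gurevich, Jerison \& Nachmias \cite{GJN} gave a logarithmic rate, Bou-Rabee \& Gwynne \cite{BG} a sharp rate for smooth solutions, and Pechersky \cite{Pe} a non-optimal power rate for H\"older data. Error bounds for discrete moduli and energies in piecewise regular geometries have a longer history, see e.g.\ \cite{Gaier,BS}.

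Our proof has three steps. First we turn $f$ into a pair of functions on the graph and its dual that satisfy the boundary conditions exactly, and the discrete Cauchy--Riemann equations approximately. This uses McShane's extension formula \cite{McS} in a metric adapted to $f$, and needs no regularity of $\partial\Omega$. Next we bound the defect. Beurling's estimate alone would lose a logarithm here, and we avoid the loss with the integral means argument of Clunie \& Pommerenke \cite{CP}. Part (i) then follows by orthogonality, as in the method of Prager \& Synge \cite{PS}. Finally we test the error against a smoothed Green's function, an idea from finite element theory \cite{Ciarlet}, and obtain an inequality for the maximal error that improves on itself. The local input for this step is a discrete length--area estimate of the kind used in \cite{Sk,GJN,BP}.

\section{Preliminaries}

\subsection{Complex analytic definitions}

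Let $\Omega$ be a bounded simply connected domain, with distinct prime ends $x_1,\dots,x_4$ in clockwise order. They determine closed arcs $T=\overline{x_1x_2}$, $R=\overline{x_2x_3}$, $B=\overline{x_3x_4}$ and $L=\overline{x_4x_1}$. There is a unique $I>0$ with a conformal map $f=u+iv$ from $\Omega$ onto $H=(0,I)\times(0,1)$ that takes these arcs to the top, right, bottom and left sides. We use $f$ to identify the prime ends with $\partial H$. Open discs are denoted by $\BB(w,r)$, and we put
\[D(z)=\dist(z,\partial\Omega),\qquad \lambda(w)=\dist(w,\partial H).\]
Let $z_*$ be the preimage of the centre of $H$, and scale $\Omega$ so that $D(z_*)=1$.

Fix $M\ge\max(I,1/I)$. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $M$ and on the constant $\Lambda$ of Section~\ref{secmesh}. We write $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$. The parameter $\eps$ is always small in terms of $M$ and $\Lambda$.

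Koebe's theorems \cite[Chapter 1]{Pom} give
\begin{equation}\label{koebe}
|f'(z)|\asymp\lambda(f(z))/D(z),\qquad |f''(z)|\lesssim|f'(z)|/D(z).
\end{equation}
Moreover, if $a\le D(z)/2$, then $|f'|$ varies by a bounded factor on $\BB(z,a)$, and the image of this disc has diameter $\asymp a|f'(z)|$. Every conformal $g:\DD\to\Omega$ satisfies $D(g(\zeta))\asymp(1-|\zeta|)|g'(\zeta)|$ and
\begin{equation}\label{koebe2}
|g'(\zeta)|\ge\tfrac18(1-|\zeta|)|g'(0)|,\qquad |g''(\zeta)/g'(\zeta)|\le 6/(1-|\zeta|).
\end{equation}

Let $\Phi:H\to\DD$ be conformal and send the centre to $0$. By reflection, $\Phi$ extends analytically across $\partial H$, with simple critical points at the corners. Hence
\begin{equation}\label{Phi}
|\Phi'(w)|\asymp\kappa(w),\qquad |\Phi(w)-\Phi(w')|\asymp|w-w'|\,(\kappa(w)+|w-w'|),
\end{equation}
and $1-|\Phi(w)|\asymp\lambda(w)\kappa(w)$. For $\psi=(\Phi\circ f)^{-1}$, \eqref{koebe2} gives
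\begin{equation}\label{depth}
D(\psi(\zeta))\gtrsim(1-|\zeta|)^2 .
\end{equation}

Two functions on $H$ will be used throughout:
\[\rho(w)=\frac{\eps^{1/2}}{\eps^{1/4}+\kappa(w)},\qquad m(w)=\min\Big(1,\frac{\eps}{D(f^{-1}(w))}\Big).\]
By \eqref{depth} when $\kappa\ge\eps^{1/4}$, and trivially otherwise,
\begin{equation}\label{mrho}
m\lesssim\rho^2/\lambda^2 .
\end{equation}
The function $\rho$ is $1$-Lipschitz on $\overline H$, and $\eps^{1/2}\lesssim\rho\le\eps^{1/4}$. It follows that if $|w-w'|\lesssim\rho(w)$, then
\begin{equation}\label{slow}
\rho(w')\asymp\rho(w),\quad\text{and}\quad r+|w'-w_0|\asymp r+|w-w_0|\ \text{ whenever } r\ge\rho(w_0).
\end{equation}

The first part of the next lemma is a form of Beurling's estimate.

\begin{lemma}\label{small}
\begin{enumerate}[(a)]
\item If $U\subset\Omega$ is connected and $\diam U\le24\eps$, then $\diam f(U)\lesssim\rho(w)$ for every $w\in f(U)$.
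\item Let $U$ and $U'$ be the components of $z\in\Omega$ in $\Omega\cap\BB(z,6\eps)$ and $\Omega\cap\BB(z,12\eps)$. Then $(\diam f(U))^2\lesssim\area f(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{Phi} it is enough to show that $\diam\psi^{-1}(U)\lesssim\eps^{1/2}$. Fix $z\in U$. If $D(z)\ge100\eps$, this follows from Koebe's theorems and \eqref{depth}. Otherwise take a cutoff $\chi$ with bounded Dirichlet integral that equals $1$ on $\BB(z,24\eps)$ and $0$ outside $\BB(z,48\eps)$. By \eqref{depth}, $\chi\circ\psi$ is supported in an annulus $1-|\zeta|\lesssim\eps^{1/2}$. So $\int|\nabla(\chi\circ\psi)|^2\gtrsim\eps^{-1/2}$ along each radius meeting $\psi^{-1}(U)$. By conformal invariance of the Dirichlet integral, these radii form an arc of directions of length $\lesssim\eps^{1/2}$.

(b) Take a radial cutoff between the two discs, restrict it to $U'$, extend it by $0$ to $\Omega$, and transplant it to $H$. We get a function $\chi$ with bounded Dirichlet integral that equals $1$ on $f(U)$ and $0$ outside $f(U')$. Consider the vertical cross-section of $H$ at abscissa $x$, and suppose it meets $f(U)$. Let $a_x$ be the length of its part in $f(U')$, and $b_x$ the integral of $|\nabla\chi|^2$ along it. Either $a_x=1$, or $\chi$ takes both values $0$ and $1$ on it and so $a_xb_x\ge1$. In both cases $1\le(a_x(1+b_x))^{1/2}$. Integrating in $x$ and applying Cauchy--Schwarz, the width of $f(U)$ is $\lesssim(\area f(U'))^{1/2}$. The height is bounded in the same way.
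\end{proof}

\subsection{Electrical networks}\label{secnet}

A \emph{network in $\Omega$} consists of finite connected multigraphs $G$ and $G^*$, a bijection $e\mapsto e^*$ between their edges, and conductances $c(e)>0$. There are four special vertices called \emph{poles}: $\pt,\pb$ in $G$ and $\pl,\pr$ in $G^*$. The other vertices are \emph{ordinary}, and they are points of $\Omega$. The edges are arcs in $\Omega$, except that an edge incident with $\pt,\pr,\pb,\pl$ ends at a prime end in $T,R,B,L$, respectively. Each $e$ crosses $e^*$ at one point $z_e$, and otherwise edges meet only at ends representing a common vertex. We require that, when the picture is transferred to $\overline H$ and edges $\pt\pb$ and $\pl\pr$ are added outside $H$, the two graphs become dual plane graphs.

Orient each $e$ from $e^-$ to $e^+$, and let $e^*$ cross it from left to right. For functions $\phi$ on $V(G)$ and $\phi^*$ on $V(G^*)$, put
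\[\dd\phi(e)=\phi(e^+)-\phi(e^-),\qquad *\dd\phi^*(e)=\frac{\phi^*(e^{*+})-\phi^*(e^{*-})}{c(e)}.\]
Functions on the edges carry the inner product $\ip{\alpha}{\alpha'}=\sum_ec(e)\alpha(e)\alpha'(e)$, with norm $\|\cdot\|$. The duals of the edges at an ordinary vertex form a closed walk, and the duals of the edges at $\pt$, or at $\pb$, form an $\pl$--$\pr$ walk. Summation by parts therefore gives
\begin{equation}\label{pairing}
\ip{\dd\phi}{*\dd\phi^*}=(\phi(\pt)-\phi(\pb))\,(\phi^*(\pr)-\phi^*(\pl)).
\end{equation}

\section{Construction of the tiling}

\subsection{The tiling}\label{secmesh}

Given a network in $\Omega$, let $h$ be the function on $V(G)$ that is harmonic at the ordinary vertices and has $h(\pt)=1$ and $h(\pb)=0$. Let $h'$ be its conjugate on $V(G^*)$, defined by $*\dd h'=\dd h$ and $h'(\pl)=0$. Then $I_G:=h'(\pr)$ equals the effective conductance $\|\dd h\|^2$. Let $S_e$ be the rectangle whose vertical sides lie at the values of $h'$ at the ends of $e^*$, and whose horizontal sides lie at the values of $h$ at the ends of $e$. These rectangles tile $[0,I_G]\times[0,1]$ \cite{BSST}, and $S_e$ is a square if $c(e)=1$.

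We call the network an \emph{$(\eps,\Lambda)$-mesh} if there are lengths $\ell(e),\ell(e^*)>0$ with $c(e)=\ell(e^*)/\ell(e)$ such that the following hold.
\begin{enumerate}[(M1)]
\item $\diam(e\cup e^*)\le\eps$ for every $e$.
\item A path in $G$ or $G^*$ that avoids the poles and has $\ell$-length less than $\eps$ has its ends at distance at most $2\eps$.
\item For each disc of radius $\eps$, the sum of $\ell(e)\ell(e^*)$ over the edges with $z_e$ in the disc is at most $\Lambda\eps^2$.
\item If $D(z_e)\ge2\eps$, then $\ell(e)=|e^+-e^-|$ and $e^{*+}-e^{*-}=-i\,c(e)(e^+-e^-)$.
\end{enumerate}
This definition is self-dual. If we shift the marked points by one step, then $G^*$ with conductances $1/c$ is a mesh with potential $h'/I_G$, and the conformal map becomes $(1+if)/I$.

\subsection{Orthodiagonal maps}

Let $P$ be a polygon divided into quadrilaterals, not necessarily convex, with orthogonal diagonals and diameters at most $\eps/2$. Colour the vertices properly in black and white, and mark four black boundary vertices. The black diagonals form $G$ and the white ones form $G^*$. The black vertices on $T$ and $B$ are identified into $\pt$ and $\pb$, and the white vertices on $L$ and $R$ into $\pl$ and $\pr$. The conductance $c(e)$ is the ratio of the lengths of the two diagonals.

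This is an $(\eps,\Lambda)$-mesh in the interior of $P$, for an absolute constant $\Lambda$. Indeed, draw $e$ and $e^*$ inside their face, push the ordinary boundary vertices slightly inwards, and let $\ell$ be the length of the diagonal, doubled for faces that touch $\partial P$. Condition (M3) holds because the product of the diagonals of a face is twice its area.

The polygon may also lie in a larger domain $\Omega$, provided that the vertices forming the poles are joined to the corresponding arcs of $\partial\Omega$ by disjoint arcs of diameter $O(\eps)$ running outside $P$. Prolonging the edges along these arcs gives a mesh of size $O(\eps)$ in $\Omega$.

\subsection{The square lattice}\label{seclat}

Consider the vertices and closed edges of $\delta\cdot\lat$ that lie in $\Omega$, and let $\Gamma$ be the component of a vertex nearest to $z_*$. For fixed $\Omega$ and small $\delta$, any other base point gives the same component. If a lattice edge at a vertex $x$ of $\Gamma$ is not in $\Gamma$, its segment from $x$ to the first point of $\partial\Omega$ is a \emph{stub}. Each stub lands at a prime end. Let $T_\delta$ and $B_\delta$ be the sets of vertices with a stub landing in $T$ and in $B$, respectively.

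The graph $G_\delta$ has unit conductances and is obtained from $\Gamma$ by identifying $T_\delta$ into $\pt$ and $B_\delta$ into $\pb$. To draw it in the plane, choose one such stub at each vertex of $T_\delta\cup B_\delta$ and contract it. The tiling in Theorem~\ref{informal} is that of $G_\delta$, and $I_\delta=I_{G_\delta}$. As in \cite{GP}, at an ordinary vertex $x$ we let $s_\delta(x)$ have imaginary part $h(x)$, and real part the average of $h'$ over the faces at $x$. Between vertices we interpolate. Discrete partial derivatives are iterated forward difference quotients.

For $N\ge1$, let $G^N$ consist of $\Gamma$ and all stubs landing in $T\cup B$. The chosen stubs have conductance $N$, and all other edges have conductance $1$. As $N\to\infty$, the potentials and currents of $G^N$ converge, and the current in the stubs that were not chosen tends to $0$. So $I_{G^N}\to I_\delta$, and the tiles of the edges of $\Gamma$ converge to those of $G_\delta$.

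\begin{lemma}\label{latmesh}
For small $\delta$ and every $N$, $G^N$ is a $(3\delta,\Lambda)$-mesh, where $\Lambda$ is an absolute constant.
\end{lemma}
\begin{proof}
Put $\eps=3\delta$. As $\Omega$ is simply connected, the bounded faces of $\Gamma$ are lattice squares. The stubs divide the rest of $\Omega$ into \emph{pockets}. Each pocket is cut off by a curve, its \emph{link}, made of two consecutive stubs and at most three edges of $\Gamma$. Every vertex of $\Gamma$ has four edges or stubs, so each link lies in the boundary of a single lattice square.

By Lemma~\ref{small}, the image of a link under $f$ has diameter $O(\eps^{1/4})$. The image of the pocket is the small part of $H$ that it cuts off, because $\Gamma$ has a vertex near $z_*$. Hence consecutive landing points are $O(\eps^{1/4})$ apart on $\partial H$, and stubs land in the interior of each of the four sides. Also $T_\delta\cap B_\delta=\emptyset$, by the same lemma.

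The pockets with a stub landing in the interior of $L$ make up the face $\pl$, and similarly for $\pr$. Every other pocket is a face by itself, and we place its dual vertex close to its link. Inside a pocket, dual edges run alongside the link, either to this vertex or to the landing point in the interior of $L$ or $R$. In a bounded face of $\Gamma$ they run straight to the centre. This gives (M1).

Put $\ell(e)=\ell(e^*)=\delta$ if $D(z_e)\ge2\eps$. Otherwise put $\ell(e^*)=\eps$ and $\ell(e)=\eps/c(e)$. Then (M3) and (M4) hold. So does (M2), because the length of an edge with ordinary ends is at least the distance between them.
\end{proof}

\section{Proof of main result}

We will deduce Theorem~\ref{informal} from the following statement.

\begin{theorem}\label{main}
For all $M,\Lambda\ge1$ there are $C,\eps_0>0$ with the following property. Let $\Omega$ be a bounded simply connected domain with four marked prime ends such that $1/M\le I\le M$ and $D(z_*)=1$. Let $G$ be an $(\eps,\Lambda)$-mesh in $\Omega$ with $\eps\le\eps_0$. Then $|I_G-I|\le C\eps^{1/2}$, and for every edge $e$ and every $p\in S_e$,
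\[|p-f(z_e)|\le\frac{C\,\eps^{1/2}}{\eps^{1/4}+\kappa(f(z_e))}.\]
\end{theorem}

\subsection{The boundary layer}

Let $\gamma=1/200$ and $\tau=(1+\gamma)/2$. Given $w_0\in H$, we write
\[\rho_0=\rho(w_0),\qquad t_0=\eps^{1/4}+\kappa(w_0),\qquad \Theta(r)=\Big(\frac{\rho_0}{r}\Big)^{\gamma}+\min\Big(\frac r{t_0},\frac{t_0}r\Big).\]
Thus $\rho_0t_0=\eps^{1/2}$. For every $s\ge\rho_0$ we have
\begin{equation}\label{theta}
\sum_{j\ge0}\Theta(2^js)\lesssim1 .
\end{equation}

\begin{lemma}\label{layer}
We have $\int_Hm\lesssim\eps^{1/2}$, and $\int_{H\cap\BB(w_0,r)}m\lesssim\rho_0r\,\Theta(r)$ for every $r\ge\rho_0$.
\end{lemma}
\begin{proof}
Let $\kappa_0=\kappa(w_0)$ and suppose first that $r\le\kappa_0/2$. On $H\cap\BB(w_0,r)$ we have $|\Phi'|\asymp\kappa_0$, and $\Phi$ maps this set into a disc of radius $O(\kappa_0r)$. Since $m\le(\eps/D)^\tau$, Lemma~\ref{means} below gives
\begin{equation}\label{locarea}
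\int_{H\cap\BB(w_0,r)}m\lesssim\kappa_0^{-2}\eps^\tau(\kappa_0r)^{2-2\tau}=r^2\Big(\frac{\eps^{1/2}}{\kappa_0r}\Big)^{1+\gamma}.
\end{equation}
The set $\{k\le\kappa<2k\}$ is covered by boundedly many such discs of radius $k/4$, so it contributes $O(\eps^{1/2}(\eps^{1/2}/k^2)^\gamma)$ to $\int_Hm$. Sum over $k=2^j\eps^{1/4}$, $j\ge0$, and add the area of $\{\kappa<\eps^{1/4}\}$. This proves the first bound.

The first bound implies the second when $r\ge t_0/4$. If $\rho_0\le r<t_0/4$, then $t_0>2\eps^{1/4}$, so $\kappa_0>t_0/2$ and \eqref{locarea} applies.
\end{proof}

It remains to prove the lemma just used. Its point is that $\tau>1/2$, since for any $\tau<1/2$ it would follow from \eqref{depth} alone.

\begin{lemma}\label{means}
For every disc $Q$ of radius $r$, we have $\int_{Q\cap\DD}(D\circ\psi)^{-\tau}\lesssim r^{2-2\tau}$.
\end{lemma}
\begin{proof}
Let $g:\DD\to\Omega$ be conformal. Put $p=1/100$, $a=36p^2$ and $J(t)=\int_0^{2\pi}|g'(te^{i\vartheta})|^{-p}d\vartheta$. We have $\Delta|g'|^{-p}=p^2|g'|^{-p}|g''/g'|^2$. So $J'\ge0$ and $J'(0)=0$, and \eqref{koebe2} gives
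\[J''\le J''+J'/t\le aJ/(1-t)^2.\]
The function $J(0)(1-t)^{-a}$ satisfies the reverse inequality and has a positive derivative at $0$. Hence $J(t)\le J(0)(1-t)^{-a}$. Bound the remaining factor $|g'|^{-(\tau-p)}$ by \eqref{koebe2}. As $2\tau-p+a=0.9986<1$, we obtain
\begin{equation}\label{glob}
\int_\DD(D\circ g)^{-\tau}\lesssim D(g(0))^{-\tau}\int_0^1(1-t)^{-(2\tau-p+a)}dt\lesssim D(g(0))^{-\tau}.
\end{equation}

With $g=\psi$ this settles the case $r\ge1$. If $Q\subset\{1-|\zeta|\ge r\}$, use \eqref{depth}. In the remaining case we may assume $Q\subset\BB(\zeta_0,3r)$, where $1-|\zeta_0|=r$. Let $\varphi$ be an automorphism of $\DD$ with $\varphi(0)=\zeta_0$. Then $|\varphi'|\lesssim r$ on $\varphi^{-1}(Q\cap\DD)$. Applying \eqref{glob} to $\psi\circ\varphi$, and then \eqref{depth}, bounds our integral by $Cr^2D(\psi(\zeta_0))^{-\tau}\lesssim r^{2-2\tau}$.
\end{proof}

\subsection{Discretising the conformal map}

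Fix a mesh as in Theorem~\ref{main}. For an edge $e$, let $U_e\subset U'_e$ be the sets of Lemma~\ref{small}(b) for $z=z_e$, and define
\[w_e=f(z_e),\qquad m_e=m(w_e),\qquad g_e=\eps^{-1}\diam f(U_e),\qquad \mu_e=\ell(e)\ell(e^*)g_e^2 .\]
By Lemma~\ref{small}, $\eps g_e\lesssim\rho(w_e)$. If $D(z_e)\ge12\eps$, then $g_e\asymp|f'(z_e)|$. Let $E_r$ be the set of edges with $w_e\in\BB(w_0,r)$.

\begin{lemma}\label{sums}
We have $\sum_e\mu_em_e\lesssim\eps^{1/2}$. For $r\ge\rho_0$ we have
\[\sum_{e\in E_r}\mu_e\lesssim r^2,\qquad\sum_{e\in E_r}\mu_em_e\lesssim\rho_0r\,\Theta(r).\]
\end{lemma}
\begin{proof}
Lemma~\ref{small}(b) gives $\mu_e\lesssim\eps^{-2}\ell(e)\ell(e^*)\area f(U'_e)$. By (M3), the sum $\sum_e\eps^{-2}\ell(e)\ell(e^*)\mathbf 1_{U'_e}$ is bounded. Moreover $m\asymp m_e$ on $f(U'_e)$, and $f(U'_e)\subset\BB(w_0,Cr)$ for $e\in E_r$. Now apply Lemma~\ref{layer}.
\end{proof}

The difference quotients of $f$ along very short edges near $\partial\Omega$ are not controlled by $g_e$. We therefore modify $f$ there. Call an ordinary vertex $x$ \emph{deep} if $D(x)\ge20\eps$.

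\begin{lemma}\label{reg}
There is a map $\tilde f=\tilde u+i\tilde v$ from the ordinary vertices of $G$ and $G^*$ to $\overline H$ such that:
\begin{enumerate}[(a)]
\item $\tilde f=f$ at deep vertices, and $|\tilde f(x)-f(x)|\lesssim\rho(f(x))$ for all $x$;
\item $\tilde f$ maps the neighbours of each pole to the corresponding side of $H$;
\item $|\tilde f(e^+)-\tilde f(e^-)|\lesssim\ell(e)g_e$ and $|\tilde f(e^{*+})-\tilde f(e^{*-})|\lesssim\ell(e^*)g_e$, whenever the two ends are ordinary.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $\tilde v$ on $G$. Exchanging the roles of the graphs gives $\tilde u$ on $G^*$. The same construction, with no values prescribed next to the poles, gives $\tilde u$ on $G$ and $\tilde v$ on $G^*$. All paths below avoid the poles.

By Lemma~\ref{small}, no vertex is adjacent to both $\pt$ and $\pb$. Let $q=1$ at the neighbours of $\pt$, $q=0$ at the neighbours of $\pb$, and $q=v$ at the other ordinary vertices. Let $X$ consist of the deep vertices and the ordinary neighbours of the poles. The \emph{star} of $x$ is the union of the sets $(e\cup e^*)\cap\Omega$ over the edges $e$ at $x$. It is connected and lies within distance $\eps$ of $x$. The value $q(x)$ lies in the closure of the image of this star under $v$, so $|q(x)-v(x)|\lesssim\rho(f(x))$.

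Call a path \emph{short} if it has length less than $\eps$ once its first or last edge is removed. By (M1) and (M2), the union of the stars of its vertices has diameter at most $5\eps$. It therefore lies in $U_e$ for every edge $e$ of the path. Hence
\begin{equation}\label{short}
|q(x)-q(y)|\le\eps g_e\quad\text{for all vertices $x,y$ and edges $e$ of a short path.}
\end{equation}
In particular, if a short path has length at least $\eps$, then $q$ varies along it by at most $\sum\ell(e)g_e$.

Let $P$ be any $x$--$y$ path of length at least $\eps$. Cut from it successive minimal subpaths of length at least $\eps$, and cover what is left by the minimal terminal subpath of length at least $\eps$. All of these are short, so
\begin{equation}\label{long}
|q(x)-q(y)|\le C_0\sum_{e\in P}\ell(e)g_e
\end{equation}
with $C_0=2$.

After enlarging $C_0$, \eqref{long} also holds when $P$ has length less than $\eps$ and $x,y\in X$. Indeed, suppose one end is deep. Then $P$ stays within $3\eps$ of it, so $q=v$ at both ends and $g_e\asymp|f'(x)|$ along $P$. Also $|x-y|\le\ell(P)$ by (M4), and \eqref{long} follows. If neither end is deep, both are adjacent to poles, and to the same pole by \eqref{short}. So $q(x)=q(y)$.

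Let $\varrho(x,y)\in[0,\infty]$ be the infimum of the right-hand side of \eqref{long} over all $x$--$y$ paths. We have shown that $q$ is $1$-Lipschitz on $X$ for the metric $\varrho$, and that $|q(x)-q(y)|\le\varrho(x,y)+C\rho(f(x))$ for all ordinary $x,y$. Define
\[\tilde v(x)=\max\Big\{\min_y\big(q(y)+\varrho(x,y)\big),\ \max_{y\in X}\big(q(y)-\varrho(x,y)\big)\Big\}.\]
This function is $1$-Lipschitz for $\varrho$ and takes values in $[0,1]$. It equals $q$ on $X$, and differs from $q(x)$ by at most $C\rho(f(x))$ at every $x$.
\end{proof}

Put $\tilde v(\pt)=1$, $\tilde v(\pb)=0$, $\tilde u(\pl)=0$ and $\tilde u(\pr)=I$. To each edge $e$ with ordinary ends we attach the oriented segment $\sigma(e)$ from $\tilde f(e^-)$ to $\tilde f(e^+)$. If exactly one end is a pole, $\sigma(e)$ is the single point $\tilde f(x)$, where $x$ is the other end. For a loop at a pole, it is the point of the corresponding side nearest to $w_e$. No edge joins two different poles. We define $\sigma(e^*)$ in the same way. Both segments lie within $C\rho(w_e)$ of $w_e$.

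Write $\vec\sigma\in\C$ for the displacement along $\sigma$. Then
\begin{equation}\label{CR}
|\vec\sigma(e)|+\frac{|\vec\sigma(e^*)|}{c(e)}\lesssim\ell(e)g_e,\qquad\Big|\vec\sigma(e)-\frac{i\,\vec\sigma(e^*)}{c(e)}\Big|\lesssim\ell(e)g_em_e .
\end{equation}
The first bound is Lemma~\ref{reg}(c), and it implies the second when $D(z_e)<21\eps$. Otherwise all four ends are deep. By (M4) and \eqref{koebe}, both terms in the second bound then equal $f'(z_e)(e^+-e^-)(1+O(m_e))$.

\subsection{Convergence of the modulus}

We introduce the error and the Cauchy--Riemann defect,
\[\xi=h-\tilde v\quad\text{on }V(G),\qquad\eta=\dd\tilde v-*\dd\tilde u .\]
By \eqref{CR} we have $c(e)\,\dd\tilde v(e)^2\lesssim\mu_e$ and $c(e)\eta(e)^2\lesssim\mu_em_e^2$. Hence $\|\eta\|^2\lesssim\eps^{1/2}$ by Lemma~\ref{sums}.

If $\phi$ vanishes at $\pt$ and $\pb$, then \eqref{pairing} shows that $\dd\phi$ is orthogonal to both $\dd h=*\dd h'$ and $*\dd\tilde u$. So
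\begin{equation}\label{galerkin}
\ip{\dd\xi}{\dd\phi}=-\ip{\eta}{\dd\phi}.
\end{equation}
Taking $\phi=\xi$ gives
\begin{equation}\label{energy}
\|\dd\xi\|\le\|\eta\|\lesssim\eps^{1/4}.
\end{equation}
By \eqref{pairing} again, $\ip{\dd h}{\dd\tilde v}=I_G$ and $\ip{\dd h}{*\dd\tilde u}=I$. Therefore
\begin{equation}\label{modulus}
|I_G-I|=|\ip{\dd\tilde v}{\eta}+\ip{\dd\xi}{\eta}|\lesssim\sum_e\mu_em_e+\|\eta\|^2\lesssim\eps^{1/2},
\end{equation}
which is the first assertion of Theorem~\ref{main}.

\subsection{Two local estimates}

Let $\|\cdot\|_r$ be the norm restricted to $E_r$. Let $V_r$ be the set of ordinary vertices $x$ of $G$ with $f(x)\in\BB(w_0,r)$. We use \eqref{slow} freely to pass between $w_e$, the images of the ends of $e$, and the points of $\sigma(e)$ and $\sigma(e^*)$. Our first estimate is a Caccioppoli inequality.

\begin{lemma}\label{cacc}
There is a constant $C_1$ such that the following holds for $r\ge\rho_0$ and $a\in\R$. If $a=0$, or if $\BB(w_0,C_1r)$ misses the top and bottom sides of $H$, then
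\[\|\dd\xi\|_r\lesssim\max_{V_{C_1r}}|\xi-a|+(\rho_0r\,\Theta(r))^{1/2}.\]
\end{lemma}
\begin{proof}
Take a cutoff $0\le\chi\le1$ supported in $\BB(w_0,Cr)$, with $|\nabla\chi|\lesssim1/r$, that equals $1$ on $\sigma(e)$ for all $e\in E_r$. Choose $C_1\ge C$ so that every edge for which $\sigma(e)$ meets the support lies in $E_{C_1r}$ and has its ordinary ends in $V_{C_1r}$. Let $\chi_\pm$ be the values of $\chi$ at the ends of $\sigma(e)$, and put $Y(e)^2=(\chi_+^2+\chi_-^2)/2$. Let $\phi=(\chi\circ\tilde f)^2(\xi-a)$ at ordinary vertices, and $\phi=0$ at the poles. Then
\[\dd\phi(e)=Y(e)^2\,\dd\xi(e)+\tfrac12(\chi_+^2-\chi_-^2)\big(\xi(e^+)+\xi(e^-)-2a\big).\]
This holds also for edges at a pole, because there $\chi_+=\chi_-$, and either $a=0$ or $\chi_\pm=0$.

The last term is at most $CY(e)|\chi_+-\chi_-|\max_{V_{C_1r}}|\xi-a|$ in absolute value. By \eqref{CR} and Lemma~\ref{sums}, $\sum_ec(e)|\chi_+-\chi_-|^2\lesssim1$ and $\|Y\eta\|^2\lesssim\rho_0r\,\Theta(r)$. Substituting $\phi$ in \eqref{galerkin} and applying Cauchy--Schwarz gives the required bound for $\|Y\dd\xi\|$.
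\end{proof}

\begin{lemma}\label{osc}
Let $r\ge\rho_0$ and $N\ge2$, with $Nr$ smaller than a suitable constant. Let $Z$ be the set $h(V_r)$, together with $1$ if $\BB(w_0,r)$ meets the top side and $0$ if it meets the bottom side. Then
\[\diam Z\lesssim\|\dd h\|_{CNr}/\sqrt{\log N}.\]
\end{lemma}
\begin{proof}
Let $a\in(\min Z,\max Z)$ be a number that is not a value of $h$. Let $F_a$ be the set of edges whose ends have $h$-values on opposite sides of $a$. It separates $\pt$ from $\pb$, so its dual contains an $\pl$--$\pr$ path $P_a$. The curve $f(P_a)$ is a crosscut of $H$ from the left side to the right side.

By the maximum principle, every vertex with $h>a$ is joined to $\pt$ by a path avoiding $F_a$, so its image lies above the crosscut. Similarly, the images of the vertices with $h<a$ lie below it. Hence the convex set $H\cap\BB(w_0,r)$ has points on both sides of the crosscut, and must meet it.

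The segments $\sigma(e^*)$, $e^*\in P_a$, therefore form a polygonal path from the left side to the right side that meets $\BB(w_0,C'r)$, for a constant $C'$. If $2C'Nr<I$, this path also leaves $\BB(w_0,C'Nr)$. Let $\chi$ equal $1$ in the smaller disc and $0$ outside the larger one, and be affine in $\log|w-w_0|$ in between. Let $\chi_e$ be the absolute value of its increment along $\sigma(e^*)$. Then $\sum_{e\in F_a}\chi_e\ge1$. Integrating over $a$ gives
\[\diam Z\le\sum_e|\dd h(e)|\,\chi_e\le\|\dd h\|_{CNr}\Big(\sum_e\frac{\chi_e^2}{c(e)}\Big)^{1/2}.\]
By \eqref{CR} and Lemma~\ref{sums}, the last sum is at most
\[\frac C{\log^2N}\sum_{e\in E_{CNr}}\frac{\mu_e}{(r+|w_e-w_0|)^2}\lesssim\frac1{\log N}.\qedhere\]
\end{proof}

\subsection{The pointwise bound}

\begin{lemma}\label{pointwise}
Every ordinary vertex $x$ of $G$ satisfies $|\xi(x)|\lesssim\rho(f(x))$.
\end{lemma}
\begin{proof}
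Let $A$ be the maximum of $|\xi(x)|/\rho(f(x))$. Let $x_0$ attain it, and take $w_0=f(x_0)$. We will prove that for every $K\ge2$, if $\eps$ is small enough in terms of $K$, then
\begin{equation}\label{goal}
A\lesssim K^2+A/\sqrt{\log K},
\end{equation}
with an implied constant independent of $K$. As $A$ is finite, fixing a large $K$ then gives $A\lesssim1$. Put $s=K\rho_0$ and $W=(K^2+A/\sqrt{\log K})\rho_0$. Since $|\xi(x_0)|=A\rho_0$, we have to show that $|\xi(x_0)|\lesssim W$.

\medskip\noindent\emph{Energy and oscillation near $w_0$.}
We claim that for all $r\ge\rho_0$,
\begin{equation}\label{locen}
\|\dd\xi\|_r\lesssim A\rho_0+(\rho_0r\,\Theta(r))^{1/2}.
\end{equation}
If $C_1r\le t_0/2$, then $\rho\le2\rho_0$ on $\BB(w_0,C_1r)$, and Lemma~\ref{cacc} with $a=0$ applies. Otherwise $\rho_0r\,\Theta(r)\gtrsim\rho_0t_0=\eps^{1/2}$, and \eqref{energy} suffices.

Since $\|\dd\tilde v\|_r\lesssim r$, it follows that $\|\dd h\|_r\lesssim A\rho_0+r$. Let $C_2$ be a large constant, independent of $K$, which we specify below. Apply Lemma~\ref{osc} with $r=C_2s$ and $N=K$, as we may for small $\eps$. It gives $\diam Z\lesssim W$. As $\tilde v$ varies by $O(s)$ on $V_{C_2s}$, we get
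\begin{equation}\label{locosc}
|\xi(x)-\xi(x_0)|\lesssim W\qquad\text{for all }x\in V_{C_2s}.
\end{equation}

If $\BB(w_0,C_2s)$ meets the top side, we also get $1-h(x_0)\lesssim W$. Since $1-\tilde v(x_0)\lesssim s$ in that case, we are done. The bottom side is treated in the same way. So assume from now on that $\BB(w_0,C_2s)$ misses both sides.

\medskip\noindent\emph{A test function.}
Let $b\ge0$ be a standard smooth bump of integral $1$, supported in a disc of radius $s/4$ contained in $H\cap\BB(w_0,s)$. Let $\beta$ solve $-\Delta\beta=b$ in $H$, with $\beta=0$ on the horizontal sides and $\beta_x=0$ on the vertical sides. Odd reflection in the former and even reflection in the latter express $\beta$ through the Green's function of a flat torus. Hence
\begin{equation}\label{green}
|\nabla^j\beta(w)|\lesssim(s+|w-w_0|)^{-j},\qquad j=1,2.
\end{equation}
Let $\tilde\beta=\beta\circ\tilde f$ at the ordinary vertices of $G$, and $\tilde\beta=0$ at the poles. Let
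\[\omega=\beta_y\,dx-\beta_x\,dy,\qquad\theta(e)=\frac1{c(e)}\int_{\sigma(e^*)}\omega .\]
The form $\omega$ is closed outside $\BB(w_0,s)$ and vanishes along the vertical sides.

For every $\phi$ we have $\ip{\dd\phi}\theta=\sum_x\phi(x)\nu(x)$, where $\nu(x)$ is the integral of $\omega$ along the polygon formed by the segments $\sigma(e^*)$ for the edges $e$ at $x$. Wherever the dual walk visits $\pl$ or $\pr$, we complete the polygon along the corresponding vertical side.

For ordinary $x$, the polygon is closed and lies within $C\rho(f(x))$ of $f(x)$. So there is a constant $C_3$ such that $\nu(x)=0$ unless $\tilde f(x)\in\BB(w_0,C_3s)$.

For $x=\pt$, the polygon runs from the left side to the right side, and its points satisfy $1-\operatorname{Im}w\lesssim\rho(w)$. By \eqref{slow}, so do all points of $\overline H$ vertically above them. Since $\rho\le2s$ on $\BB(w_0,s)$, none of these points lies in that disc if $C_2$ is large. Sliding the polygon upwards, we see that $\nu(\pt)$ is the outward flux of $\nabla\beta$ through the top side. Likewise $\nu(\pb)$ is the outward flux through the bottom side.

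Thus $\nu(\pt)+\nu(\pb)=-1$. As $\nu$ sums to $0$ over all vertices, it sums to $1$ over the ordinary ones.

Take a cutoff $\chi$ that equals $1$ on $\BB(w_0,C_3s)$ and $0$ outside $\BB(w_0,2C_3s)$, with $|\nabla\chi|\lesssim1/s$. Let $\phi=(\chi\circ\tilde f)(\xi-\xi(x_0))$ at ordinary vertices, and $\phi=0$ at the poles. Then $\xi-\phi$ vanishes at the poles, and equals $\xi(x_0)$ at every ordinary vertex with $\nu\ne0$. So $\xi(x_0)=\ip{\dd\xi-\dd\phi}\theta$, and by \eqref{galerkin},
\begin{equation}\label{repr}
\xi(x_0)=-\ip{\dd\phi}\theta-\ip\eta{\dd\tilde\beta}+\ip{\dd\xi}{\theta-\dd\tilde\beta}.
\end{equation}

\medskip\noindent\emph{Estimating the three terms.}
Put $r_e=s+|w_e-w_0|$. By \eqref{CR} and \eqref{green},
\begin{equation}\label{trivial}
|\theta(e)|+|\dd\tilde\beta(e)|\lesssim\ell(e)g_e/r_e .
\end{equation}

The function $\dd\phi$ is supported in $E_{C_4s}$ for some constant $C_4$, and $\|\theta\|_{C_4s}\lesssim1$ by \eqref{trivial} and Lemma~\ref{sums}. We choose $C_2$ large enough for the sliding argument above, and at least $C_1C_4+2C_3$. Lemma~\ref{cacc} with $a=\xi(x_0)$, together with \eqref{locosc}, gives $\|\dd\xi\|_{C_4s}\lesssim W$. The cutoff has bounded discrete energy, as in the proof of that lemma. So the product rule and \eqref{locosc} give $\|\dd\phi\|\lesssim W$, and the first term of \eqref{repr} is $O(W)$.

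For the other two terms, group the edges according to $r\le r_e<2r$, where $r=s,2s,4s,\dots$. By Lemma~\ref{sums} and \eqref{theta},
\[|\ip\eta{\dd\tilde\beta}|\lesssim\sum_e\frac{\mu_em_e}{r_e}\lesssim\sum_r\rho_0\Theta(r)\lesssim\rho_0 .\]

For the third term, we claim that
\begin{equation}\label{defect}
|\theta(e)-\dd\tilde\beta(e)|\lesssim\ell(e)g_e\,n_e/r_e,\qquad\text{where }n_e=m_e+(\rho_0/r_e)^2 .
\end{equation}
If $D(z_e)<21\eps$, this follows from \eqref{trivial}. Suppose that $D(z_e)\ge21\eps$. Then $\sigma(e)$ and $\sigma(e^*)$ lie within $\eps g_e$ of $w_e$. Now $\dd\tilde\beta(e)$ is the scalar product of $\vec\sigma(e)$ with the mean of $\nabla\beta$ on $\sigma(e)$. Similarly, $\theta(e)$ is the scalar product of $i\vec\sigma(e^*)/c(e)$ with the mean of $\nabla\beta$ on $\sigma(e^*)$. By \eqref{CR} and \eqref{green}, their difference is at most
\[C\,\frac{\ell(e)g_e}{r_e}\Big(m_e+\frac{\eps g_e}{r_e}\Big).\]
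By \eqref{koebe}, $\eps g_e\asymp m_e\lambda(w_e)$. This proves \eqref{defect} if $\lambda(w_e)\le2r_e$. If $\lambda(w_e)>2r_e$, then $\kappa(w_e)>2|w_e-w_0|$, so $\rho(w_e)\lesssim\rho_0$. Then \eqref{mrho} gives $\eps g_e\lesssim\rho_0^2/r_e$, and \eqref{defect} follows again.

On the group with parameter $r$, Lemma~\ref{sums} gives
\[\sum\mu_en_e^2\lesssim\rho_0r\,\Theta(r)+\rho_0^4/r^2\lesssim\rho_0r\,\Theta(r).\]
By Cauchy--Schwarz on each group, and by \eqref{locen} and \eqref{theta},
\begin{align*}
|\ip{\dd\xi}{\theta-\dd\tilde\beta}|&\lesssim\sum_r\frac1r\Big(A\rho_0+(\rho_0r\,\Theta(r))^{1/2}\Big)(\rho_0r\,\Theta(r))^{1/2}\\
&\lesssim\sum_r\Big(A\rho_0\,(\rho_0/r)^{1/2}+\rho_0\Theta(r)\Big)\lesssim A\rho_0K^{-1/2}+\rho_0 .
\end{align*}
All three terms of \eqref{repr} are thus $O(W)$, which proves \eqref{goal}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
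The bound on $I_G$ is \eqref{modulus}. By Lemmas~\ref{pointwise}, \ref{reg} and \ref{small}, the values of $h$ at the ends of $e$ are within $C\rho(w_e)$ of $v(z_e)$. For an end that is a pole, Lemma~\ref{small} alone gives this. Applied to the dual mesh, the same statement shows that the values of $h'/I_G$ at the ends of $e^*$ are within $C\rho(w_e)$ of $u(z_e)/I$. Since $|I_G-I|\lesssim\eps^{1/2}\lesssim\rho(w_e)$, all four corners of $S_e$ lie within $C\rho(w_e)$ of $f(z_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{informal}]
Apply Theorem~\ref{main} to the meshes $G^N$ of Lemma~\ref{latmesh}, and let $N\to\infty$. This gives (i), and (ii) for $z=z_e$. Lemma~\ref{small} and \eqref{slow} extend (ii) to all $z\in e$.

For (iii), let $\Delta_\delta$ be the five-point Laplacian, normalised so that it approximates $\Delta$. We use the difference estimate of Brandt \cite{Brandt}: if $\phi$ is defined on a lattice square of side $2a$ centred at $z$, then its first difference quotients at $z$ are at most $C(\|\phi\|_\infty/a+a\|\Delta_\delta\phi\|_\infty)$.

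Take $\phi=h-v$. On compact sets, $\phi=O(\delta^{1/2})$ by (ii). Moreover $\Delta_\delta\phi=-\Delta_\delta v$, and by Taylor's formula this function and all its difference quotients are $O(\delta^2)$. By induction on the order, all difference quotients of $\phi$ are $O(\delta^{1/2})$ on compact sets. The same argument applies to $h'-u$ on the dual lattice. Finally, averaging $f$ over four faces, and replacing its difference quotients by derivatives, cause errors of $O(\delta)$.
\end{proof}

We now turn to the boundary rule of \cite{GP}. There $\Omega$ is a Jordan domain, and a vertex belongs to $T_\delta$ (resp.\ $B_\delta$) as soon as one of its lattice edges meets $T$ (resp.\ $B$). Consider the subarcs of $L$ and $R$ that start at a marked point $x_i$ and end within distance $\delta$ of the arc $T$ or $B$ containing $x_i$. Let $a(\delta)$ be the supremum of their diameters. Then $a(\delta)\to0$ for every Jordan domain, and $a(\delta)=O(\delta)$ if $\partial\Omega$ is a quasicircle.

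\begin{corollary}\label{literal}
For the tilings of \cite{GP}, Theorem~\ref{informal} holds with $\delta+a(\delta)$ in place of $\delta$ in the error bounds.
\end{corollary}
\begin{proof}
A vertex added to $T_\delta\cup B_\delta$ by this rule has a stub landing on one of the subarcs above. Prolong that stub inside $\Omega$, alongside the subarc, up to $x_i$, with the prolongations nested. Treat it as the chosen stub of its vertex.

In the proof of Lemma~\ref{latmesh}, some pockets near the marked points now merge. The edges and dual edges affected can be drawn within distance $a(\delta)+4\delta$ of these points. Keep the lengths as they were, and put $\eps=2a(\delta)+8\delta$. Then (M1), (M3) and (M4) hold with an absolute constant $\Lambda$. Outside the four discs of diameter $\eps$ centred at the marked points, a path moves by at most its length. So (M2) holds too, and the proof of Theorem~\ref{informal} applies.
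\end{proof}

\section{Optimality of the rates}\label{secsharp}

The extremal domain has a marked point at the tip of an inward cusp.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let
\[\Omega=(-1,1)^2\setminus\{(x,y):x\ge0,\ 0\le y\le x^2\},\]
with $x_1=(1,1)$, $x_2=(0,0)$, $x_3=(1,0)$ and $x_4=(-1,1)$. Thus $T$ is the parabolic arc, $R=[0,1]\times\{0\}$ and $L=[-1,1]\times\{1\}$. We use the lattice $\delta\cdot\lat-i/3$, which amounts to translating $\Omega$ by $i/3$. For $\delta=4^{-n}$, a row of the lattice lies at distance $\delta/3$ below each of $R$ and $L$. Both $(0,2\delta/3)$ and $(0,-\delta/3)$ have a stub landing at $x_2$, so they belong to $T_\delta$.

At a corner of opening $\pi\alpha$, $0<\alpha\le2$, formed by two Dini-smooth arcs, the Riemann map onto $\DD$ and its derivative are asymptotic to those of a multiple of $z^{1/\alpha}$ \cite[Theorem 3.9]{Pom}. Here $\alpha=2$. Hence, as $z\to0$ with $\arg z\in(0,2\pi)$,
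\begin{equation}\label{cusp}
f(z)-(I+i)\sim-c_0z^{1/4},\qquad|f'(z)|\asymp|z|^{-3/4},
\end{equation}
for some $c_0>0$. At the vertex $(0,-\delta/3)$ we have $h=1$, while $1-v\gtrsim\delta^{1/4}$ by \eqref{cusp}. This proves the third inequality.

For the first inequality, we extend $h$ to a function $\hat h$ on $\Omega$. Cut each lattice square along its diagonal of slope $1$. Interpolate linearly on each triangle whose vertices are in $\Gamma$ and whose interior is in $\Omega$. On each strip of height $\delta/3$ between an edge of $\Gamma$ and $L$ or $R$, let $\hat h$ be constant on vertical lines. The rest of $\Omega$ consists of a part along $T$, where we put $\hat h=1$, and a part along $B$, where we put $\hat h=0$. The vertices of $\Gamma$ bordering these parts lie in $T_\delta$ and $B_\delta$ respectively; for $T$ this uses that the parabola is increasing and convex. So $\hat h$ is continuous on $\overline\Omega$, equals $1$ on $T$, and equals $0$ on $B$.

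A triangle contributes to the Dirichlet integral half the sum of $(\dd h)^2$ over its two legs. A strip contributes a third of $(\dd h)^2$ for its edge. The only leg that is not an edge of $\Gamma$ passes through $x_2$, and $h=1$ at both its ends. Each edge borders at most two triangles, or one triangle and one strip. Therefore $\int|\nabla\hat h|^2\le I_\delta$.

Transferring to $H$ shows that $\int\nabla\hat h\cdot\nabla v=I=\int|\nabla v|^2$. Moreover $\hat h=1$ on $Q=(0,\delta)\times(\delta/3,2\delta/3)$. By \eqref{cusp},
\[I_\delta-I\ge\int_\Omega|\nabla(\hat h-v)|^2\ge\int_Q|f'|^2\gtrsim\delta^{1/2}.\]

For the second inequality, extend $u$ across $R$ by reflection. Consider $\phi=h'-u-(I_\delta-I)$ on the dual lattice points of $[\frac14,\frac34]\times[-\frac14,\frac\delta6]$, where the top row represents $\pr$. On that row $\phi=O(\delta)$. Everywhere $\phi=O(\delta^{1/2})$ by Theorem~\ref{informal}, and at interior points $\Delta_\delta\phi=O(\delta^2)$. Let $t=\delta/6-y$ denote the depth. For large $C$, the function
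\[C\delta^{1/2}\big((x-\tfrac12)^2+2t(1-t)\big)+C\delta\]
has discrete Laplacian $-2C\delta^{1/2}$ and dominates $|\phi|$ on the boundary of the box. By the maximum principle it dominates $|\phi|$ throughout. Hence, for a small fixed $t>0$, the dual vertices within $O(\delta)$ of $(\frac12,-t)$ satisfy $h'-u\ge(I_\delta-I)/2$. The same lower bound holds for $\operatorname{Re}(s_\delta-f)$ at the vertices there, up to an error of $O(\delta)$.
\end{proof}

The same example shows that the term $a(\delta)$ in Corollary~\ref{literal} is needed. Replace the parabola by $y=x^k$ with $k\ge2$, so that $a(\delta)\asymp\delta^{1/k}$. Under the rule of \cite{GP}, the set $T_\delta$ contains all vertices $(x,-\delta/3)$ with $0\le x\le X:=(2\delta/3)^{1/k}$. By Rayleigh monotonicity, the conductance is then at least the one given by our rule with $x_2$ moved to $(X,0)$. This move shifts the corresponding point of the unit circle by $\asymp X^{1/2}$, and so increases $I$ by $\asymp X^{1/2}$. By Theorem~\ref{informal}(i), the error in the modulus under the rule of \cite{GP} is therefore at least
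\[cX^{1/2}-C\delta^{1/2}\gtrsim\delta^{1/(2k)}\asymp a(\delta)^{1/2}.\]

\end{document}
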